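# Frog models on undirected trees: an exact renewal equation and monotonicity in the degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallo and Rodriguez characterized the critical parameter of a frog model on *directed* regular trees by a renewal equation. We remove the orientation. For a class of models containing both theirs and the original frog model with geometric lifetime, we give a necessary and sufficient renewal condition for survival. For the original model on the tree of degree $d+1$, we deduce that the critical process dies out and that the mean number of visited vertices diverges like $(p_c-p)^{-1}$. We improve the known upper and lower bounds on $p_c(d)$ for every $d\ge2$. We also prove that $p_c(d)$ is strictly decreasing in $d$, which was an open question, and that $p_c(d)=\frac12+\frac5{16d}+\frac5{128d^2}+O(d^{-3})$.

## 1. Introduction

Let $\mathbb T_d$, $d\ge2$, be the tree in which every vertex has $d+1$ neighbors. Place one frog at each vertex, all asleep except the one at the root $o$. An awake frog performs a simple random walk, dies with probability $1-p$ before each step, and wakes the frogs at the vertices it visits. We call this the *original model*. It *survives* if infinitely many frogs wake up. The critical parameter $p_c(d)$ is the infimum of the $p$ for which survival has positive probability.

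Alves, Machado and Popov [2] established the phase transition and the bound $p_c\ge(d+1)/(2d+1)$. Lebensztayn, Machado and Popov [11] proved that $p_c\le(d+1)/(2d)$. Gallo and Rodriguez [9] studied a directed model, in which a frog wakes only its descendants and visits a given descendant at distance $k$ with probability $cq^k$. Their main theorem states that the critical value of $q$ solves
$$\sum_{k\ge1}c(dq)^k\prod_{i=1}^{k-1}(1-cq^i)=1.\tag{1}$$
For the original model this yields only an upper bound, which was refined in [12] and [8].

The best bounds we know of are those of Gallo and Pena [8] (see [10] for a recent account). Up to $O(d^{-2})$, they place $p_c(d)$ between $\frac12+\frac1{4d}$ and $\frac12+\frac7{16d}$. The critical parameter is not a monotone function of the graph in general [6], and the monotonicity of $p_c(d)$ is stated as open in [8]. The bounds of that paper give $p_c(d')<p_c(d)$ for $d'\ge1.75\,d$, and its authors report that they can also show $p_c(3)<p_c(2)$. For Poisson numbers of frogs with deterministic lifespans, sharpness of the transition and regularity of the critical curve are studied in [3, 14].

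Our starting point is that the renewal structure behind (1) does not require an orientation. We fix a target vertex and look for its nearest ancestor that can wake it using only the frogs of that ancestor's own subtree. This ancestor is an exact renewal point, even though frogs may move backwards and through side branches.

Section 2 contains the definitions and main results, and Section 3 the applications. The renewal structure is established in Section 4, and the remaining proofs are in Section 5.

## 2. Frog model on undirected trees

### 2.1. Definition of the model

Fix an end of $\mathbb T_d$, so that every vertex has one parent and $d$ children. Let $T(x)$ consist of $x$ and its descendants, and let $|x-y|$ be the graph distance. The *depth* of $x\in T(o)$ is $|x-o|$.

As in [2, 14], a frog is described by the set of vertices it would visit if woken. Let $(R_x)$ be independent, finite, connected random sets with $x\in R_x$, called *ranges*. We assume that
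$$\delta:=\mathbb P(R_o=\{o\})>0,$$
and that we are in one of two cases.

* **Isotropic:** $g(R_x)$ has the law of $R_{g(x)}$ for every automorphism $g$.
* **Directed:** $R_x\subset T(x)$, and the same invariance holds for automorphisms fixing the end.

A *chain* from $x$ to $y$ is a sequence of distinct vertices $x=y_0,\dots,y_\ell=y$, $\ell\ge0$, with $y_{i+1}\in R_{y_i}$. It *uses* the frogs $y_0,\dots,y_{\ell-1}$. We write $x\to_Sy$ if some chain from $x$ to $y$ uses only frogs in $S$, and $x\to y$ if there is no restriction. Chains can be concatenated, erasing loops if needed. The model survives if $\mathcal C=\{y:o\to y\}$ is infinite.

Fix a vertex $w=v_0$, with successive ancestors $v_1,v_2,\dots$, and set
$$C_k=\{v_k\to_{T(v_k)}w\},\qquad K=\inf\{k\ge1:C_k\text{ occurs}\},$$
$$f_k=\mathbb P(K=k),\qquad F=\sum_{k\ge1}d^kf_k\in[0,\infty].$$

The original model with $p\in(0,1)$ is isotropic. By [11, Lemma 2.1], it satisfies
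$$\mathbb P(y\in R_x)=r^{|x-y|},\qquad\text{where } r\in(0,1/d)\text{ solves } p=\frac{(d+1)r}{1+dr^2}.\tag{2}$$
The map $r\mapsto p$ is increasing. For this model we write $a=dr$, $\chi(p)=\mathbb E|\mathcal C|$, and $\tau_n=\mathbb P(o\to x)$ for $|x-o|=n$.

### 2.2. Results concerning frogs on undirected trees

**Theorem 2.1.** *An isotropic or directed model survives with positive probability if and only if $F>1$.*

**Observation 2.1.** Let $q_k=\mathbb P(w\in R_{v_k})$. In a directed model, $v_K$ is the first ancestor whose range contains $w$. Hence
$$f_k=q_k\prod_{i=1}^{k-1}(1-q_i),\tag{3}$$
and for $q_k=cq^k$ the equation $F=1$ is (1). Thus Theorem 2.1 contains the criterion of [9] and also decides the case of equality.

The next theorem is the counterpart of (1) for the original model.

**Theorem 2.2.** *In the original model, for every $d\ge2$, $p_c(d)$ is the unique solution in $(0,1)$ of*
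$$\sum_{k\ge1}d^kf_k(p)=1.\tag{4}$$
*At $p=p_c$ the process dies out almost surely, and $c_d\,d^{-n}\le\tau_n\le2d^{-n}$ for some $c_d>0$ and all $n$. For $p<p_c$,*
$$\frac1{16(p_c-p)}\le\chi(p)\le\frac9{p_c-p}.$$

We do not have a closed form for the coefficients in (4), but the solution can be located by explicit tests. Put
$$m(t)=\sum_{n\ge1}\big((d+1)d^{n-1}-1\big)t^n=\frac{t(d-t)}{(1-dt)(1-t)},\qquad \lambda(r)=m(r)-m(r^2).$$
Put also
$$A=\frac a{1-a},\qquad B=\frac{ar}{1-ar},\qquad \sigma=(d-1)r^2,$$
$$\kappa=4+2A+2B+\frac2d+\sigma(1+B)(2+A+2B)+\frac{2\sigma(1+A)}{d-a},$$
$$\Gamma(r)=A\big[1-B+\sigma(1+A-\kappa B)\big].$$

**Theorem 2.3.** *Let $p$ and $r$ be related by (2).*

(i) *If $\lambda(r)<1$, then $p<p_c(d)$.*

(ii) *If $\Gamma(r)>1$, then $p>p_c(d)$.*

## 3. Applications

### 3.1. Improved bounds and monotonicity for the original model

**Proposition 3.1.** *For every $d\ge2$,*
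$$\frac12+\frac5{16d+6}<p_c(d)<\frac12+\frac5{16d-10}.\tag{5}$$
*In particular, $p_c(d+1)<p_c(d)$.*

Monotonicity follows because the upper bound for $d+1$ equals the lower bound for $d$. For a given $d$, Theorem 2.3 gives tighter values, as shown in Table 1.

| $d$ | Lower bound [8] | Theorem 2.3(i) | Theorem 2.3(ii) | Upper bound [8] |
|---|---|---|---|---|
| 2 | 0.6261 | **0.6620** (0.2478) | **0.6952** (0.2640) | 0.7138 |
| 3 | 0.5835 | **0.6054** (0.1635) | **0.6199** (0.1681) | 0.6429 |
| 4 | 0.5625 | **0.5782** (0.1226) | **0.5870** (0.1247) | 0.6075 |
| 5 | 0.5500 | **0.5626** (0.0983) | **0.5684** (0.0994) | 0.5863 |
| 10 | 0.5250 | **0.5311** (0.04947) | **0.5329** (0.04963) | 0.5434 |

*Table 1. Bounds for $p_c(d)$. In parentheses is the value of $r$ at which the test is applied.*

Both bounds of [8] are improved for every $d\ge2$. Their lower bound is $2(d+1)/(\sqrt{4d^2+4d-3}+2d+1)$, which is below ours because $\sqrt{4d^2+4d-3}>2d+\frac12$. Their upper bound is at least the threshold given by (1) with $c=1$ and $q=r$. That threshold has $a>1/2$, so it exceeds $(d+1)/(2d+\frac12)$, which is at least the right side of (5) when $d\ge5$. Table 1 covers $d\le4$.

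### 3.2. Trees of large degree

Equation (4) can be solved asymptotically.

**Proposition 3.2.** *As $d\to\infty$,*
$$p_c(d)=\frac12+\frac5{16d}+\frac5{128d^2}+O(d^{-3}).$$

### 3.3. Other models

Theorem 2.1 needs no moment assumption and no Markov property. Provided that $\delta>0$, it applies to self-avoiding frogs, to any almost surely finite lifetime, and to i.i.d. finite numbers of frogs per vertex. In the last case $R_x$ is the union of $\{x\}$ and the traces of the frogs at $x$.

It also covers cone percolation on $T(o)$ with any finite radius $X$ such that $\mathbb P(X=0)>0$. There the criterion is explicit, by (3) with $q_k=\mathbb P(X\ge k)$.

## 4. Interlude: renewal without orientation

Let $u_n=\mathbb P(C_n)$, so that $u_0=1$. Let $\mathcal C^+=\{y\in T(o):o\to_{T(o)}y\}$. A vertex of $T(o)$ of depth $n$ belongs to $\mathcal C^+$ with probability $u_n$.

**Lemma 4.1.** *If $x\notin T(v)$, $y\in T(v)$ and $x\to_Sy$, then $x\to_{S\setminus T(v)}v$.*

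*Proof.* Let $y_{i+1}$ be the first vertex of the chain in $T(v)$. The connected set $R_{y_i}$ meets both $T(v)$ and its complement, so it contains $v$. Thus $y_0,\dots,y_i,v$ is a chain. ∎

For directed models, the next recursion appears in [11], and its renewal interpretation in [7, 9].

**Lemma 4.2.** *For $n\ge1$ we have $u_n=\sum_{k=1}^nf_ku_{n-k}$. Moreover, $F\le1$ if and only if $d^nu_n\le1$ for all $n$. In that case:*

(a) *$U(s):=\sum_{n\ge0}s^nu_n=\big(1-\sum_ks^kf_k\big)^{-1}$ for $0<s\le d$, with $1/0=\infty$.*

(b) *If the events $E_k\subset C_k$, $k\ge1$, are disjoint, and $E_k$ depends only on the frogs in $T(v_k)$, then $\sum_kd^k\mathbb P(E_k)\le1$.*

*Proof.* For $1\le k\le n$ let $C_{n,k}=\{v_n\to_{T(v_n)\setminus T(v_k)}v_k\}$. This event is independent of the frogs in $T(v_k)$. By Lemma 4.1 it has probability $u_{n-k}$, and
$$C_{n,k}\cap C_k\subset C_n\subset C_{n,k}.$$
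Hence $C_n\cap\{K=k\}=C_{n,k}\cap\{K=k\}$. Since $C_n\subset\{K\le n\}$, summing over $k$ gives the recursion.

If $F\le1$, induction gives $d^nu_n\le1$. Conversely, if $d^nu_n\le1$ for all $n$, then $U(s)<\infty$ for $s<d$. The recursion reads $U(s)=1+U(s)\sum_ks^kf_k$, so $\sum_ks^kf_k<1$. Letting $s\uparrow d$ gives $F\le1$ and (a).

For (b), the events $E_k\cap C_{n,k}$ are disjoint subsets of $C_n$. So $u_n\ge\sum_{k\le n}\mathbb P(E_k)u_{n-k}$, and the same generating function argument applies. ∎

We shall use the van den Berg–Kesten–Reimer inequality [16] (see [4] for several events) in the following form.

**(BKR)** *Suppose that each of $\mathcal A_1,\dots,\mathcal A_j$ asserts the existence of a chain in a prescribed family. The probability that they are realized by chains using pairwise disjoint sets of frogs is at most $\prod_i\mathbb P(\mathcal A_i)$.*

For finite families this is the inequality on a finite product space, and the general case follows by monotone limits. It remains valid when each frog carries two coupled ranges and a step of the chain is required to lie in one of them or in their difference.

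**Lemma 4.3.** *In the original model, if $F\le1$ then $u_n\le\tau_n\le2u_n$ for all $n$.*

*Proof.* The first inequality is clear. Let $\Lambda$ be a ball centered at $o$, let $x\in T(o)$ have depth $n\ge1$, and put $\tau_n^\Lambda=\mathbb P(o\to_\Lambda x)$. The number $M=\sup_{n\ge1}d^n\tau^\Lambda_n$ is finite, because $\tau_n^\Lambda\le\sum_{y\in\Lambda}r^{|y-x|}$ and $dr<1$.

Cut a chain from $o$ to $x$ at its last vertex $y$ outside $T(o)\setminus\{o\}$. Either $y=o$, or $y$ is one of the $d^{j-1}$ vertices outside $T(o)$ at some distance $j\ge1$ from $o$. In the second case the frog $y$ reaches $o$ with probability $r^j$. Given that it does, $R_y\cap T(o)$ is distributed as $R_o\cap T(o)$, by the strong Markov property. So the probability that $y$ is joined to $x$ using only $y$ and $T(o)\setminus\{o\}$ is $r^ju_n$. By (BKR),
$$\tau_n^\Lambda\le u_n\Big(1+\sum_{j\ge1}d^{j-1}\tau_j^\Lambda r^j\Big)\le u_n\Big(1+\frac{Mr}{d(1-r)}\Big)\le u_n\Big(1+\frac M2\Big).$$
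Since $d^nu_n\le1$, we get $M\le1+M/2$. Thus $M\le2$ and $\tau_n^\Lambda\le2u_n$. Now let $\Lambda$ increase to $\mathbb T_d$. ∎

## 5. Proofs of the main results

### Proof of Theorem 2.1

There are three steps. The first is a second moment argument, as in Lyons' treatment of quasi-Bernoulli percolation [13]. The second derives extinction from a bounded first moment, in the spirit of the argument of [15] for the contact process. The third passes from $T(o)$ to the whole tree.

**Step 1: if $F>1$, then $\mathcal C^+$ is infinite with positive probability.**

By Lemma 4.2, $d^Nu_N>1$ for some $N$. For a descendant $y$ of $x$ at distance $N$, call $(x,y)$ *good* if some chain from $x$ to $y$ uses only frogs of $T(x)\setminus T(y)$ within distance $LN$ of $x$. By Lemma 4.1 we can fix an integer $L$ so large that the probability $\pi$ of being good satisfies $\mu:=d^N\pi>1$.

For $x\in T(o)$ of depth $nN$, let $x_i$ be its ancestor of depth $iN$. Let $G_x$ be the event that $(x_i,x_{i+1})$ is good for all $0\le i<n$. Then $\mathbb P(G_x)=\pi^n$, so $Z_n=\sum_x\mathbf 1_{G_x}$ has mean $\mu^n$.

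Given $x$ and $y$, let $j$ be the last index with $x_j=y_j$. The event $G_x$ depends only on frogs that have depth at most $(j+L)N$ or lie in $T(x_{j+1})$. It is therefore independent of the goodness of the pairs $(y_i,y_{i+1})$ with $i>j+L$. This gives $\mathbb P(G_x\cap G_y)\le\pi^{2n-j-L-1}$. At most $d^{N(2n-j)}$ pairs $(x,y)$ have a given $j$, so
$$\mathbb EZ_n^2\le\pi^{-L-1}\mu^{2n}\sum_{j\ge0}\mu^{-j}.$$
Hence $\mathbb P(|\mathcal C^+|>n)\ge\mathbb P(Z_n>0)\ge(\mathbb EZ_n)^2/\mathbb EZ_n^2$ is bounded away from zero.

**Step 2: if $F\le1$, then $\mathbb E|R_o|<\infty$ and $\mathcal C^+$ is almost surely finite.**

We have $q_k\le u_k\le d^{-k}$, so $\prod_i(1-q_i)>0$. Let $E_k$ be the event that $v_k$ is the first strict ancestor whose range contains $w$. Lemma 4.2(b) gives $\sum_kd^kq_k\prod_{i<k}(1-q_i)\le1$. Thus $\sum_kd^kq_k<\infty$, and $\mathbb E|R_o|<\infty$ in both the isotropic and the directed case.

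Let $\Lambda_n$ be the set of vertices of $T(o)$ of depth less than $n$. Let $X_n$ be the sum of $|R_y|$ over the $y\in\Lambda_n$ such that $o\to_{\Lambda_n}y$ and $R_y$ meets $T(o)\setminus\Lambda_n$. For $y$ of depth $k$, the first condition is independent of $R_y$ and has probability at most $u_k$. The second forces $|R_y|>n-k$. Since $d^ku_k\le1$,
$$\mathbb P(X_n\ge t)\le\mathbb E\Big[\frac{X_n}t\wedge1\Big]\le\sum_{k<n}\mathbb E\Big[\Big(\frac{|R_o|}t\wedge1\Big)\mathbf 1_{\{|R_o|>n-k\}}\Big]\le\mathbb E\Big[|R_o|\Big(\frac{|R_o|}t\wedge1\Big)\Big].$$
The right side does not depend on $n$ and tends to $0$ as $t\to\infty$. By Fatou's lemma, $\mathbb P(X_n\to\infty)=0$.

The ranges counted in $X_n$ contain at most $X_n$ vertices $z\in T(o)\setminus\Lambda_n$. If $R_z=\{z\}$ for all of these, then $\mathcal C^+$ is finite. Therefore
$$\mathbb P\big(|\mathcal C^+|<\infty\mid R_y,\ y\in\Lambda_n\big)\ge\delta^{X_n}.$$
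By Lévy's zero–one law, $X_n\to\infty$ almost surely on $\{|\mathcal C^+|=\infty\}$. So this event is null.

**Step 3: if $F\le1$, then $\mathcal C$ is almost surely finite.**

In the directed case $\mathcal C=\mathcal C^+$. Suppose that an isotropic model survives with positive probability. Then $q_1>0$, and by König's lemma an infinite chain exists with positive probability.

By isotropy, $\sum_y\mathbb P(o\in R_y)=\mathbb E|R_o|<\infty$, so almost surely only finitely many ranges contain $o$. Every infinite chain therefore eventually stays in one component of $\mathbb T_d\setminus\{o\}$. By symmetry, $T(o)$ contains an infinite chain with positive probability.

Restart such a chain at one of its vertices of minimal depth. We find a fixed $z\in T(o)$ such that, with positive probability, an infinite chain in $T(o)$ starts at $z$ and avoids the strict ancestors of $z$. Independently, the path from $o$ to $z$ is a chain with probability $q_1^{|z-o|}>0$. This contradicts Step 2. ∎

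### Proof of Theorem 2.2

Recall that $0<p_c\le3/4$ by [2, 11]. We couple all values of $p$ by giving each frog one trajectory and i.i.d. uniform variables. The frog dies before the first step whose variable exceeds $p$. The probability of an event depending on finitely many ranges is continuous in $p$.

**Step 1: $F(p_c)\le1$.**

By Theorem 2.1, $F(p)>1$ for $p>p_c$ and $F(p)\le1$ for $p<p_c$. Each $u_n$ is an increasing limit of continuous functions of $p$, hence is lower semicontinuous. So the inequalities $d^nu_n(p)\le1$ extend from $p<p_c$ to $p_c$. Thus $F(p_c)\le1$, and the critical process dies out by Theorem 2.1.

**Step 2: $F(p_c)=1$.**

We use a finite-volume criterion of the kind used in [5]. Let $\Lambda=\{y:|y-o|<n\}$ and
$$\varphi_n(p)=\sum_{z\notin\Lambda}\mathbb P(o\to_\Lambda z).$$
The term indexed by $z$ is at most $\sum_{y\in\Lambda}r^{|y-z|}$. So the series converges locally uniformly, and $\varphi_n$ is continuous on $(0,1)$.

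Cut a chain from $o$ at its first vertex at distance at least $n$ from $o$, and repeat from that vertex. By (BKR), $\chi(p)\le|\Lambda|\sum_{j\ge0}\varphi_n(p)^j$. Since $\chi=\infty$ above $p_c$, continuity gives $\varphi_n(p_c)\ge1$.

A sphere of radius $k$ has at most $\frac32d^k$ vertices. Summing over the last frog used and applying Lemma 4.3, we obtain at $p_c$, for every $n\ge1$,
$$1\le\varphi_n\le\sum_{k<n}3d^ku_k\cdot\frac32\,\frac{a^{n-k}}{1-a}.$$
Hence $d^ku_k$ does not tend to $0$. So $U(d)=\infty$, and $F(p_c)=1$ by Lemma 4.2(a).

At $p_c$, then, $(d^kf_k)$ is a probability distribution with $f_1>0$, and $(d^nu_n)$ is its renewal sequence. By the renewal theorem, $d^nu_n$ converges to $1/\sum_kkd^kf_k$. We have just seen that the limit is not $0$. Since every $u_n$ is positive, Lemma 4.3 gives the bounds on $\tau_n$.

**Step 3: $F(p)<1$ for $p<p_c$.**

In this step, primes refer to the parameter $p_c$. Let $o=x_0,x_1,\dots$ be a ray in $T(o)$, and let $S_k=T(o)\setminus\{x_{k-1}\}$. Let $H_k$ be the event that both of the following hold:

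* at parameter $p$, we have $o\to_{S_k}x_{k-1}$ but not $o\to_{S_k}x_k$;
* the first uniform variable of the frog $x_{k-1}$ lies in $(p,p_c]$, and its first step goes to $x_k$.

The two conditions are independent, so
$$\mathbb P(H_k)\ge(u_{k-1}-u_k)\frac{p_c-p}{d+1}.$$
By Lemma 4.1, $H_k$ does not depend on the frogs in $T(x_k)$. On $H_k$, the last vertex of the ray in $\mathcal C^+$ at parameter $p$ is $x_{k-1}$, while $x_k\in\mathcal C^+$ at parameter $p_c$. The $H_k$ are therefore disjoint, and
$$u_n'-u_n\ge\sum_{k=1}^n\mathbb P(H_k)\,u'_{n-k}.$$
For $1<s<d$ we have $\sum_{k\ge1}s^k(u_{k-1}-u_k)\ge(s-1)U(s)$. Hence
$$U'(s)-U(s)\ge\frac{(s-1)(p_c-p)}{d+1}\,U(s)U'(s).$$
Divide by $U(s)U'(s)$, apply Lemma 4.2(a), and let $s\uparrow d$. This gives
$$1-F(p)\ge\frac{d-1}{d+1}(p_c-p)\ge\frac{p_c-p}3.$$
So (4) has a unique solution. Lemma 4.3 also gives $\chi(p)\le3U(d)\le9/(p_c-p)$.

**Step 4: the lower bound on $\chi$.**

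This is a version of the Aizenman–Newman bound [1]. Let $\Delta=\mathbb E_{p_c}|R_o|-\mathbb E_p|R_o|$. Comparing mean lifetimes,
$$\Delta\le\frac{p_c}{1-p_c}-\frac p{1-p}\le16(p_c-p).$$
Cut a chain at parameter $p_c$ at those of its steps that are absent at parameter $p$. By (BKR), $\chi(p_c)\le\sum_{j\ge0}\chi(p)^{j+1}\Delta^j$. The left side is infinite by Step 2, so $\chi(p)\Delta\ge1$. ∎

### Proof of Theorem 2.3

**(i)** The two-type comparison of [8] takes into account some visited vertices next to a frog. We use a weight that takes all visited vertices into account.

Explore $\mathcal C^+$ starting from $V=\{o\}$. Process the vertices of $V$ in order of discovery. Processing $x$ reveals $R_x$ and adds to $V$ the vertices of $(R_x\cap T(o))\setminus V$, which we call the *offspring* of $x$. Let $V_y$ be the set $V$ just after the step at which $y$ is added, with $V_o=\{o\}$. Put
$$W(y)=\sum_{z\in T(o)\setminus V_y}r^{|y-z|}.$$

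Condition on the past just before $x$ is processed. Each $y\in T(o)\setminus V$ becomes an offspring with probability $r^{|x-y|}$. These probabilities sum to at most $W(x)$, since $V\supset V_x$.

Given also that $y\in R_x$, the range of the frog after hitting $y$ is distributed as $R_y$. The set $V_y$ contains the part of this range lying in $T(o)$, and also the path from $o$ to $y$. There are $(d+1)d^{n-1}-1$ vertices at distance $n$ from $y$ that are not ancestors of $y$. So the conditional mean of $W(y)$ is at most
$$\sum_{n\ge1}\big((d+1)d^{n-1}-1\big)r^n(1-r^n)=\lambda(r).$$

The offspring of $x$ thus have expected total weight at most $\lambda W(x)$. Consequently generation $g$ has expected weight at most $\lambda^gW(o)$, and this also bounds the expected size of generation $g+1$. If $\lambda<1$, then $\sum_nd^nu_n=\mathbb E|\mathcal C^+|<\infty$. This sum is infinite at $p_c$ and nondecreasing in $p$, so $p<p_c$.

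**(ii)** Let $Y_k$ be the set of children of $v_1,\dots,v_k$ that are not among $v_0,\dots,v_{k-1}$. For $y\in Y_k$, put
$$D_{k,y}=\{y\in R_{v_k},\ w\in R_y\},\qquad D_k=\{w\in R_{v_k}\}\cup\bigcup_{y\in Y_k}D_{k,y}.$$
Then $\mathbb P(D_{k,y})=r^{k+2}$ and $\mathbb P(D_k)\le r^k(1+k\sigma)$. The events $E_k=D_k\setminus\bigcup_{i<k}D_i$ satisfy the hypotheses of Lemma 4.2(b). It suffices to prove that $\sum_kd^k\mathbb P(E_k)\ge\Gamma(r)$, since $\Gamma(r)>1$ then forces $F>1$.

According to which of two vertices is hit first, the strong Markov property gives
$$\mathbb P(y,z\in R_x)\le\big(r^{|x-y|}+r^{|x-z|}\big)r^{|y-z|}.\tag{6}$$
Let $s_k=\sum_{i=1}^{k-1}r^i(1+i\sigma)$, and let $y\in Y_k$ be a child of $v_j$. We claim that
$$\mathbb P(w\in R_{v_k}\mid D_{k,y})\le2r^{j+1},\qquad\sum_{y'\ne y}\mathbb P(D_{k,y'}\mid D_{k,y})\le\frac{2\sigma r^2}{1-r},\tag{7}$$
$$\sum_{i<k}\mathbb P(D_i\mid D_{k,y})\le s_k+\sum_{i=j}^{k-1}r^{i-j+1}.\tag{8}$$
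The first bound in (7) follows directly from (6). For the second, let $y'$ be a child of $v_i$. By (6),
$$\mathbb P(y'\in R_{v_k}\mid y\in R_{v_k})\le r^{|i-j|+2}(1+r^{j-i})\le2r^2,$$
and independently $w\in R_{y'}$ with probability $r^{i+1}$. Summing over $y'$ gives the bound. For (8), the only event in the union defining $D_i$ that is affected by the conditioning is $D_{i,y}$, when $i\ge j$. Its probability becomes $r^{i-j+1}$.

Keep only the part of $E_k$ on which either $w\in R_{v_k}$, or $w\notin R_{v_k}$ and exactly one $D_{k,y}$ occurs. The range $R_{v_k}$ is independent of $D_1,\dots,D_{k-1}$, so (7) and (8) give
$$d^k\mathbb P(E_k)\ge a^k\Big[(1+k\sigma)(1-s_k)-\sigma\sum_{j=1}^k\Big(\sum_{i=j}^{k-1}r^{i-j+1}+2r^{j+1}+\frac{2\sigma r^2}{1-r}\Big)\Big].$$
Summing geometric series, we find
$$\begin{aligned}
\sum_ka^k(1+k\sigma)&=A+\sigma A(1+A),\\
\sum_ka^k(1+k\sigma)s_k&=AB\big[1+\sigma(3+A+2B)+\sigma^2(1+B)(2+A+2B)\big],\\
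\sum_ka^k\sum_{1\le j\le i<k}r^{i-j+1}&=AB(1+A),\\
\sum_ka^k\sum_{j=1}^k2r^{j+1}&=\frac{2AB}d,\\
\sum_kka^k\,\frac{2\sigma r^2}{1-r}&\le\frac{2\sigma AB(1+A)}{d-a}.
\end{aligned}$$
The last line uses $r^2\le B/d$. Together these give $\sum_kd^k\mathbb P(E_k)\ge\Gamma(r)$. ∎

### Proof of Proposition 3.1

By (2), $p=(d+1)/(r^{-1}+a)$. The lower and upper bounds in (5) correspond to $r^{-1}+a=2d+\frac34$ and $r^{-1}+a=2d+\frac34-\frac5{4d}$, respectively.

**Lower bound.** Take $r=4/(8d+1)$. Then $a=\frac12-\frac r8$ and $r^{-1}+a<2d+\frac34$. Since $m(r^2)\ge ar$,
$$\lambda(r)\le\frac{a-r^2}{(1-a)(1-r)}-ar.$$
The right side is less than $1$, because
$$(1+ar)(1-a)(1-r)-(a-r^2)=r^2\Big(\frac58-\frac{r(1-r)}{64}\Big)>0.$$
So Theorem 2.3(i) applies.

**Upper bound.** For $d=2$, take $r=0.264$. Then $A>1.1186$, $B<0.1620$, $\sigma=0.069696$ and $\kappa<8.041$. These give $\Gamma(r)>1$, so $p_c(2)<0.6952<8/11$.

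For $d\ge3$, the intermediate value theorem gives $r\in(0,0.172)$ with
$$a=dr=\frac12-\frac r8+\frac{19}{16}r^2.$$
Write $2a-1=tr$, where $t=\frac{19}8r-\frac14\in[-0.25,\,0.16]$. We have $0.49<a<0.514$, $A<1.06$, $B<0.1$ and $\sigma<0.09$. It follows that $\kappa<7.5$. Substituting $d=a/r$,
$$r^{-1}+a-\Big(2d+\frac34-\frac5{4d}\Big)=r^2\Big(\frac{19}{16}-\frac{5t}{4a}\Big)>0.$$
So it remains to show that $\Gamma(r)>1$.

Using $\sigma=ar-r^2$ and $B=ar+arB$,
$$\frac{\Gamma(r)-1}A\ge\frac{2a-1}a+\frac{a^2r}{1-a}-\frac{r^2}{1-a}-rB(8.5a-7.5r).$$
The four terms are controlled as follows, the second by convexity:
$$\frac{2a-1}a=2tr-\frac{t^2r^2}a\ge-\frac r2+(4.75-0.13)r^2,$$
$$\frac{a^2}{1-a}\ge\frac12+\frac32tr=\frac12-\frac38r+\frac{57}{16}r^2,$$
$$\frac1{1-a}=2+\frac{tr}{1-a}\le2+\frac r3,$$
$$rB(8.5a-7.5r)\le8.5\,a^2r^2\le2.125\Big(1+\frac r3\Big)r^2.$$
Therefore
$$\frac{\Gamma(r)-1}{Ar^2}\ge(4.62-0.375-2-2.125)+\Big(\frac{57}{16}-\frac{3.125}3\Big)r>0.\qquad∎$$

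### Proof of Proposition 3.2

Take $p=p_c$ and $d$ large. By (5), $r$ is of order $1/d$ and $a=\frac12+O(r)$. All implied constants below are independent of $d$ and $k$. We first reduce $f_k$ to a short list of chains, then evaluate their contributions, and finally solve (4).

**Step 1: reduction.**

A *route* is a sequence of distinct vertices $v_k=y_0,\dots,y_\ell=w$ whose *relays* $y_1,\dots,y_{\ell-1}$ lie in $T(v_k)\setminus T(w)$. It is *open* if it is a chain. By Lemma 4.1, $K=k$ if and only if $K\ge k$ and some route is open.

Joining consecutive vertices of a route by geodesics gives a nearest-neighbor walk. It has length $k+2e$, where $e$ is the number of steps away from $w$. The route is open with probability $r^{k+2e}$.

Call a route *admissible* if it has no relay $y_i=v_j$ with $y_i,\dots,y_\ell\in T(v_j)$. On $\{K\ge k\}$, every open route is admissible. In an admissible route, no relay occurs at the last visit of the walk to one of $v_k,\dots,v_0$. This leaves $2e$ possible times for relays. There are at most $\binom{k+2e}ed^e$ walks, and hence at most $\binom{k+2e}e(4d)^e$ admissible routes.

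Since $\binom ne\le(3/2)^n2^e$, the routes with $e\ge3$ contribute to $d^kf_k$ at most
$$(3a/2)^k\sum_{e\ge3}(18ar)^e=O\big((4/5)^kr^3\big).$$

Next consider routes whose walk has a step from some $v_j$ to $v_{j+1}$. None with $e=1$ is admissible, because the turning points of the walk must be relays. For $e=2$ the count above loses a factor $d$, so they contribute $O(k^2a^kr^3)$.

In the remaining admissible routes, no $v_j$ is a relay. They are the following.

* $e=0$: the route $(v_k,w)$.
* $e=1$: the routes $(v_k,y,w)$ with $y\in Y_k$.
* $e=2$: the routes $(v_k,y,y',w)$, where $y\ne y'$ in $Y_k$ are children of $v_j$ and $v_i$ with $i\le j$.
* $e=2$: the routes $(v_k,z,w)$, $(v_k,y,z,w)$ and $(v_k,z,y,w)$, where $z$ is a child of $y\in Y_k$.

We discard $(v_k,z,y,w)$, since it can be open only if $(v_k,y,w)$ is. Call the other routes *basic*. The number of basic routes with $e=2$ is $\frac12k(k+5)d^2(1+O(r))$.

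**Step 2: contributions.** We split the event that $K\ge k$ and a basic route is open according to the smallest $e$ among the open basic routes.

*The case $e=2$.* Condition on one such route being open, and let $Q$ be its set of relays. We claim that, with probability $1-O(r)$, we have $K\ge k$ and no other basic route is open. There are three ways for this to fail.

1. We have $K<k$. Then some $v_i$, $1\le i<k$, is joined to $Q\cup\{w\}$ without using the frogs of $Q\cup\{v_k\}$. This has probability $O(r)$, since $\tau_n\le2d^{-n}$.
2. Another open basic route has a relay outside $Q$. Its last such relay $x$ is followed by some $x'\in Q\cup\{w\}$, and $R_x$ is unaffected by the conditioning. By the list above, the sum of $r^{|x-x'|}$ over the possible pairs is $O(r+dr^2+d^2r^3)=O(r)$.
3. Another open basic route has all its relays in $Q$. There are at most four candidates. Each requires some frog to visit a vertex off the geodesic to its successor in the given route. By (6), this has conditional probability at most $2r$.

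The contribution to $d^kf_k$ is therefore $\frac12k(k+5)a^{k+2}r^2(1+O(r))$.

Together with Step 1 and (7), this already gives
$$u_1=f_1=r(1+\sigma)+O(r^3),\qquad f_2=r^2+O(r^3).$$
Also $\sum_{k\ge3}f_k=O(r^3)$, because $f_k\le d^{-k}$.

*The case $e=1$.* Condition on $D_{k,y}$, with $y$ a child of $v_j$. By (7), another basic route with $e\le1$ is open with probability $O(r^2)$.

If $K<k$, then some $v_i$ with $1\le i<k$ is joined within $T(v_i)$ to $w$ or to $y$, without using the frog $y$. This has probability at most $\sum_{i=1}^{k-1}u_i+\sum_{i=j}^{k-1}u_{i-j+1}$. Conversely, $K<k$ follows from $\{w\in R_{v_1}\}$ if $k\ge2$, and from $\{y\in R_{v_j}\}$ if $j<k$. Each of these two events has probability $r$, and their intersection has probability $O(r^2)$. Hence
$$\mathbb P(K<k\mid D_{k,y})=r\mathbf 1_{k\ge2}+r\mathbf 1_{j<k}+O(r^2).$$
The contribution is $a^k\sigma\big(k-rk\mathbf 1_{k\ge2}-r(k-1)+O(kr^2)\big)$.

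*The case $e=0$.* By independence, the contribution is
$$a^k\,\mathbb P(K\ge k)=a^k\big(1-r(1+\sigma)\mathbf 1_{k\ge2}-r^2\mathbf 1_{k\ge3}+O(r^3)\big).$$

**Step 3: solving (4).**

Sum over $k$, using $\sigma=ar-r^2$ and replacing $a$ by $\frac12$ in the terms of order $r^2$. Up to $O(r^3)$, the cases $e=0,1,2$ give respectively
$$A-raA-\tfrac12r^2,\qquad rA^2-\tfrac{13}4r^2,\qquad 2r^2.$$
So (4) becomes
$$1=A+rA(A-a)-\tfrac74r^2+O(r^3).$$
With $a=\frac12+\eta$, we have $A=1+4\eta+8\eta^2+O(r^3)$ and $A(A-a)=\frac12+5\eta+O(r^2)$. It follows that
$$\eta=-\tfrac18r+\tfrac9{16}r^2+O(r^3).$$
Since $d=a/r$,
$$r^{-1}+a=2d+\frac34-\frac54r+O(r^2)=2d+\frac34-\frac5{8d}+O(d^{-2}).$$
Substituting this into $p_c=(d+1)/(r^{-1}+a)$ gives the stated expansion. ∎
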